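\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathfrak A}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Uniformly supercompact cardinals need not be Reinhardt}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cardinal is uniformly supercompact if it is the critical point of an elementary embedding from the universe into an inner model closed under all wellordered sequences. Schweber asked whether, in the absence of the Axiom of Choice, such a cardinal must be Reinhardt. We show that if Reinhardt cardinals are consistent, then there can be a uniformly supercompact cardinal in a universe with no Reinhardt, extendible, or supercompact cardinals.
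\end{abstract}

\section{Introduction}
\subsection{Supercompactness with a single target}
The definition of supercompactness asks, for each ordinal $\alpha$, for an elementary embedding $j:V\to M$ such that $M^\alpha\subseteq M$. In 2012, Schweber \cite{Schweber} considered what happens when the quantifiers are exchanged. He called a cardinal \emph{uniformly supercompact} if it is the critical point of a single elementary embedding $j:V\to M$ such that $M^\alpha\subseteq M$ for every ordinal $\alpha$. Under the Axiom of Choice, this much closure forces $M=V$. The critical point is then a \emph{Reinhardt cardinal}, and by Kunen's theorem \cite{Kunen} there are none. Without Choice, an inner model need not be determined by its wellordered sequences, and Schweber asked two questions. Must a uniformly supercompact cardinal be Reinhardt? What is the consistency strength of such a cardinal?

The closest earlier work is a note of Goldberg \cite{GoldbergInner}, which records both questions as open and studies a related notion. A cardinal is \emph{weakly Reinhardt} if it is the critical point of an elementary embedding $j:V\to M$ such that $j\res P(\alpha)\in M$ for every ordinal $\alpha$.
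\begin{thm*}[Goldberg]
Given a proper class of weakly Reinhardt cardinals, some inner model has a proper class of Reinhardt cardinals.
\end{thm*}
Since this theorem passes to an inner model, it does not decide whether the cardinals in question are Reinhardt in $V$.

\subsection{Main results}
We answer Schweber's first question negatively, and the same model answers the corresponding question for weakly Reinhardt cardinals. Throughout, NBG denotes von Neumann--Bernays--G\"odel set theory without Choice. An ordinal $\nu$ is \emph{$\omega$-extendible} if it is the critical point of an elementary embedding from $V_{\nu+\omega}$ to some $V_\eta$.
\begin{mainthm}
If $\mathrm{NBG}$ is consistent with the existence of a Reinhardt cardinal, then it is consistent with the conjunction of the following statements:
\begin{enumerate}[(1)]
\item Some cardinal is uniformly supercompact and weakly Reinhardt, as witnessed by a single embedding.
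\item There are no $\omega$-extendible cardinals.
\end{enumerate}
\end{mainthm}
Statement (2) is first-order, so it rules out Reinhardt cardinals no matter which proper classes are admitted. It also rules out rank-to-rank embeddings, extendible cardinals, and supercompact cardinals in the sense of Woodin \cite{SEM}.\footnote{Woodin's definition demands closure under $V_\alpha$-indexed families. If $i$ is such an embedding with critical point $\delta$ and $\alpha\geq\delta+\omega$, then $i\res V_{\delta+\omega}$ belongs to the target model, and reflecting this yields an $\omega$-extendible cardinal below $\delta$.} We do not settle Schweber's second question.

One ingredient is a reflection argument from Goldberg's paper \cite{GoldbergMeasurable}: an elementary embedding $j$ restricts to a map from a set $X$ into $j(X)$, and if the target model can see this map, then failures of the Axiom of Choice reflect to sets of small rank. Goldberg uses this to derive weak choice principles from a Reinhardt cardinal. We use it to tell the two large cardinal axioms apart. Uniform supercompactness puts $j\res X$ in the target model when $X$ is wellorderable, but it makes no such promise when $X$ is Dedekind finite. We add Dedekind finite sets that do not reflect, and extend a Reinhardt embedding to act on them in a way that its target model cannot see.

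The new sets come from a tower in which each level consists of generic subsets of the previous one, with branches through a tree at limit levels. Towers of this kind originate with Monro \cite{Monro} and were carried through limit stages by Karagila \cite{Bristol}, Shani \cite{Shani}, and Hayut--Shani \cite{HayutShani}. Lifting embeddings to symmetric extensions was studied by Hayut--Karagila \cite{HayutKaragila}. The difficulty here is that the action of $j$ on the tower must itself be added generically, and then by elementarity so must the actions of $j(j)$, $j(j(j))$, and so on. We organize these maps into an action of the automorphism group of the rationals, using the calculus of iterates from \cite[Section 4.2]{GoldbergMeasurable}. The target model is obtained by forgetting the first map.

\section{Embeddings and their iterates}
\subsection{Reflecting failures of choice}
The following is the instance of Goldberg's reflection argument \cite[Section 2.2]{GoldbergMeasurable} that we will violate. An uncountable cardinal $\nu$ is \emph{inaccessible} if no element of $V_\nu$ maps cofinally into $\nu$. By the usual argument, $\omega$-extendible cardinals are inaccessible.

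\begin{prp}\label{prp:reflection}
If $\nu$ is $\omega$-extendible, then every infinite set $X\in V_{\nu+\omega}$ has an infinite subset that injects into $V_\gamma$ for some $\gamma<\nu$.
\end{prp}
\begin{proof}
Let $k:V_{\nu+\omega}\to V_\eta$ have critical point $\nu$. Then $k[X]$ is an infinite subset of $k(X)$, and $k^{-1}$ injects it into $V_{\nu+\omega}$. This injection belongs to $V_\eta$, and $\nu+\omega<k(\nu)$. So $V_\eta$ satisfies that $k(X)$ has an infinite subset that injects into $V_\gamma$ for some $\gamma<k(\nu)$. Now apply elementarity.
\end{proof}

\subsection{Iterating along the rationals}
From now on, fix a nontrivial elementary embedding $j:V\to V$. Let $\kappa$ be its critical point, and let $\lambda=\sup_{n<\omega}j^n(\kappa)$. Let $j_0=j\res V_{\lambda+\omega}$ and $j_{n+1}=j(j_n)$. Then $j_n$ is an elementary embedding of $V_{\lambda+\omega}$ into itself with critical point $j^n(\kappa)$. If $i\leq k$, then
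\[j_i(j_k\res\lambda)=j_{k+1}\res\lambda\quad\text{and hence}\quad j_i\circ j_k\res\lambda=j_{k+1}\circ j_i\res\lambda.\]
Indeed, the first equation is clear when $i=0$, and the other cases follow by applying $j$ repeatedly.

We iterate $j$ along $\Q$, in the manner of Gaifman \cite{Gaifman}. The letters $s$ and $t$ always denote finite subsets of $\Q$. If $t=s\cup\{q\}$, where $q\notin s$ has exactly $i$ predecessors in $s$, let $j_{st}=j_i\res\lambda$. By the second equation above, compositions of these maps do not depend on the order in which points are added, so we obtain a directed system $\langle j_{st}:s\subseteq t\rangle$. Let $O$ be its direct limit, a linear order whose elements we call \emph{levels}. Write $[s,\xi]$ for the level represented by $\xi<\lambda$ at the index $s$. The successor of $[s,\xi]$ is $[s,\xi+1]$, and $[s,\xi]$ is a \emph{limit level} if $\xi$ is a limit ordinal.

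Let $\Gamma$ be the automorphism group of $(\Q,<)$, and let $\Gamma_s$ be the pointwise stabilizer of $s$. If $\Gamma$ acts on a set $X$, then $X_s$ denotes the set of points fixed by $\Gamma_s$. Note that for $x\in X_s$ and $\pi\in\Gamma$, the point $\pi x$ depends only on $\pi\res s$. The group $\Gamma$ acts on $O$ by the order automorphisms $\pi[s,\xi]=[\pi[s],\xi]$.

\begin{lma}\label{lma:support}
$O_s=\{[s,\xi]:\xi<\lambda\}$.
\end{lma}
\begin{proof}
Write a given $\alpha\in O_s$ as $[t,\xi]$ with $t\supseteq s$ minimal. Suppose $q\in t\setminus s$ has $i$ predecessors in $t$. Take $\pi\in\Gamma_{t\setminus\{q\}}$ with $\pi(q)>q$. Comparing $\alpha$ and $\pi\alpha$ at the index $t\cup\{\pi(q)\}$ gives $j_{i+1}(\xi)=j_i(\xi)$. Thus $j_i(\xi)$ is in the range of $j_i(j_i\res\lambda)$, so $\xi\in\ran(j_i)$. But then $\alpha$ is represented at the index $t\setminus\{q\}$, contrary to minimality.
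\end{proof}

Let $\xi^*=[\emptyset,\xi]$ and $\rho_q=[\{q\},\kappa]$. The levels $\xi^*$ for $\xi<\kappa$ are called \emph{low}, and we write $0$ and $1$ for $0^*$ and $1^*$. The low levels form an initial segment of $O$ lying below every $\rho_q$. The map $q\mapsto\rho_q$ is increasing, and $\pi\rho_q=\rho_{\pi(q)}$. If $\min(s)=0$, then $\rho_0=[s,\kappa]$, and therefore
\begin{equation}\label{eq:low}
\text{if $\min(s)=0$, every level in $O_s$ below $\rho_0$ is low.}
\end{equation}

\section{Systems of trees}
\subsection{Trees and systems}
A \emph{tree} is a nonempty set $A$, whose elements are called \emph{branches}, with a symmetric function $\Delta:A\times A\to O\cup\{\infty\}$ such that $\Delta(x,y)=\infty$ if and only if $x=y$, and
\[\Delta(x,z)\geq\min\{\Delta(x,y),\Delta(y,z)\}.\]
The \emph{nodes} of $A$ are the pairs $(x,\alpha)\in A\times O$, where $(x,\alpha)$ and $(y,\alpha)$ are identified if $\Delta(x,y)\geq\alpha$. We write $x\res\alpha$ for this node, and say it has level $\alpha$ and \emph{lies on} $x$. So $\Delta(x,y)$ is the level of the last node that distinct branches $x$ and $y$ have in common.

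A nonempty set $A'\subseteq A$ is again a tree, and we identify its nodes with the nodes of $A$ that lie on a branch in $A'$. A branch $y\in A'$ is \emph{nearest to $x$ in $A'$} if $\Delta(x,y)\geq\Delta(x,z)$ for all $z\in A'$. Equivalently, every node on $x$ that lies on $A'$ lies on $y$. It follows that if $A''\subseteq A'$, $y$ is nearest to $x$ in $A'$, and $z$ is nearest to $y$ in $A''$, then $z$ is nearest to $x$ in $A''$.

An \emph{edge from $x$ to $y$ of level $\alpha$} is a pair of nodes $(x\res\alpha,y\res(\alpha+1))$, where $\alpha\neq0$. Edges will become instances of the membership relation, and nodes of level $1$ will become Cohen reals.

\begin{defn}
A \emph{system} consists of a countable tree $A$, an action of $\Gamma$ on $A$, a set of edges called the \emph{edges of $A$}, and a finite partial function $p_A$ from $\{x\res1:x\in A\}\times\omega$ to $2$, with the following properties:
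\begin{enumerate}[(S1)]
\item $A=\bigcup_sA_s$, each $A_s$ is finite and nonempty, $\Delta(\pi x,\pi y)=\pi\Delta(x,y)$ for $\pi\in\Gamma$, and the set of edges of $A$ is invariant under the action $\pi(x\res\alpha)=\pi x\res\pi\alpha$.
\item For any $x$ and $y$, $A$ has only finitely many edges from $x$ to $y$.
\item If $\alpha$ is a limit level and $(x\res\alpha,y\res(\alpha+1))$ is an edge of $A$, then so is $(y\res\alpha,y\res(\alpha+1))$. In this case, the node $y\res(\alpha+1)$ is called \emph{marked}.
\item If $x\in A_s$ and $y\in A_t$, there is some $z\in A_{s\cap t}$ with $\Delta(x,z)\geq\Delta(x,y)$.
\item If $x\in A_s$ and $q\in\Q$, there is some $y\in A_{s\cap(-\infty,q)}$ with $\Delta(x,y)\geq\rho_q$.
\end{enumerate}
\end{defn}
By (S1) and (S2), if $x,y\in A_s$, then $\Delta(x,y)\in O_s\cup\{\infty\}$ and the levels of the edges from $x$ to $y$ belong to $O_s$. By (S5), every node of low level lies on $A_\emptyset$, and so it is fixed by $\Gamma$. This is what will allow the extension of $j$ to fix the new sets of rank less than $\kappa$.

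For systems $A$ and $B$, write $A\leq B$ if the following hold: $A$ is a $\Gamma$-invariant subtree of $B$; the edges of $A$ are exactly the edges of $B$ between nodes on $A$; $p_A\subseteq p_B$; and
\begin{equation}\label{eq:closed}
\text{every $x\in B_s$ has a nearest branch in $A$ that belongs to $A_s$.}
\end{equation}
This relation is transitive. A \emph{morphism} into $B$ is an isomorphism onto some system $A\leq B$. Let $\C$ be the category of systems whose underlying set is contained in $\omega$. This is a set, and we tacitly replace any system we construct by a copy in $\C$. Composition of morphisms is denoted by juxtaposition.

\subsection{Gluing}
Suppose $B$ and $C$ are trees, and a downward closed set $Z$ of nodes of $C$ is identified with a downward closed set of nodes of $B$, respecting levels and the tree order. Assume that each branch of $C$ either is identified in its entirety with a branch of $B$ or has a last node in $Z$. We can then \emph{attach $C$ to $B$ along $Z$}, forming a tree $B\cup C$ in which the nodes common to $B$ and $C$ are exactly those of $Z$. Explicitly, if the last node of $x\in C$ in $Z$ has level $\delta$ and lies on $\hat x\in B$, then $\Delta(x,y)=\min\{\delta,\Delta(\hat x,y)\}$ for all $y\in B$. In particular, $\hat x$ is nearest to $x$ in $B$.

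Any number of trees can be attached to $B$ at once, keeping their new nodes distinct. If $x$ and $y$ belong to different attached trees, then
\begin{equation}\label{eq:free}
\Delta(x,y)=\min\{\Delta(x,\hat x),\Delta(\hat x,\hat y),\Delta(\hat y,y)\}.
\end{equation}
This formula also holds when $x$ or $y$ is in $B$, with the convention that $\hat z=z$ for $z\in B$.

An \emph{involution} of a system is an automorphism $\theta$ such that $\theta\theta=\id$.

\begin{lma}\label{lma:gluing}
Suppose $A\leq B$ are systems.
\begin{enumerate}[(1)]
\item Suppose $A\leq C$, and $p_B$ and $p_C$ are compatible on the nodes of $A$. Attach $C$ to $B$ along the nodes on $A$, and take the unions of the edge sets and of the partial functions. The result is a system $B\sqcup_AC$, and $B,C\leq B\sqcup_AC$.
\item Suppose $0<\gamma<\lambda$ and $\theta$ is an involution of $A$ fixing all nodes of level at most $(\gamma+1)^*$. Then there is a system $D\geq B$ with $p_D=p_B$ and an involution of $D$ extending $\theta$ that fixes all nodes of level at most $\gamma^*$ and moves every node on $B$ of higher level that does not lie on $A$.
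\end{enumerate}
\end{lma}
\begin{proof}
We first describe the system in (2). Let $Z$ consist of the nodes of $B$ that lie on $A$ or have level at most $\gamma^*$. Extend $\theta$ to $Z$ by fixing the latter. This preserves the edges between nodes of $Z$, since for any such edge, either both nodes lie on $A$ or both have level at most $(\gamma+1)^*$. Let $C$ be a copy of $B$, and attach it to $B$ by identifying the copy of each $a\in Z$ with $\theta(a)$. Let $D$ be the result, with the edges of $B$ and $C$. Exchanging each branch with its copy is the desired involution.

In both (1) and (2), we have a tree $D=B\cup C$ on which $\Gamma$ acts, and $B$ and $C$ have the same edges between their common nodes. Moreover, each $x\in C_s$ has a nearest branch $\hat x$ in $B$ that belongs to $B_s$, and symmetrically. In (1), this follows from \eqref{eq:closed}. In (2), let $x$ be the copy of $x_0\in B_s$ and let $y\in A_s$ be nearest to $x_0$ in $A$; take $\hat x=\theta(y)$ if $\Delta(x_0,y)\geq\gamma^*$, and $\hat x=x_0$ otherwise.

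It only remains to check that $D$ is a system. Properties (S1), (S3), and (S5) are clear. An edge of $B$ from $x$ to $y$ is an edge from $\hat x$ to $\hat y$, and similarly for $C$, so (S2) holds. For (S4), by symmetry we may assume $x\in B_s$ and $y\in C_t$. Then $\Delta(x,\hat y)\geq\Delta(x,y)$, and we apply (S4) in $B$ to $x$ and $\hat y$.
\end{proof}

\subsection{The shift}
We now compare $\C$ with $j(\C)$. Fix an order isomorphism $h$ from $\Q$ to the positive rationals. Let $s^+=\{0\}\cup h[s]$. For $\pi\in\Gamma$, let $\pi^+\in\Gamma$ be equal to $h\pi h^{-1}$ on the positive rationals and the identity elsewhere. If $\Gamma$ acts on $X$ and $X=\bigcup_sX_s$, let
\[X^+=\bigcup_sX_{s^+},\]
with $\pi$ acting as $\pi^+$. Then $(X^+)_s=X_{s^+}$. For $x\in X_s$, let $hx$ denote $\pi x$ for any $\pi\in\Gamma$ that agrees with $h$ on $s$. The map $x\mapsto hx$ is an equivariant injection from $X$ to $X^+$, and it maps $X_s$ onto $X_{h[s]}$.

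The order $j(O)$ is defined from $j_1,j_2,\dots$ just as $O$ is defined from $j_0,j_1,\dots$, so $j(j_{st})=j_{s^+t^+}$. We therefore identify $j(O)$ with $O^+$, sending the point represented by $\xi$ at the index $s$ to $[s^+,\xi]$. This respects the group actions. Under this identification,
\[j(\alpha)=h\alpha\text{ for all }\alpha\in O,\qquad j(\langle\rho_q:q\in\Q\rangle)=\langle\rho_{h(q)}:q\in\Q\rangle,\]
since $[s^+,j_0(\xi)]=[h[s],\xi]$. So $j(\C)$ is the category of systems defined using $O^+$ and $\rho_{h(q)}$ in place of $O$ and $\rho_q$.

If $A\in\C$, we equip $A^+$ with the restriction of $\Delta$, the edges of $A$ between nodes on $A^+$, and the function $p_A$. If $f:A\to B$ is a morphism, let $f^+=f\res A^+$.

\begin{lma}\label{lma:shift}
The operation $A\mapsto A^+$ is a functor from $\C$ to $j(\C)$, and $(B\sqcup_AC)^+=B^+\sqcup_{A^+}C^+$. There are morphisms $\epsilon_A:j(A)\to A^+$ of $j(\C)$ such that $\epsilon_Bj(f)=f^+\epsilon_A$ for all $f:A\to B$.
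\end{lma}
\begin{proof}
Each of (S1)--(S5) for $A^+$ is an instance of the same property of $A$, with $s^+$, $t^+$, and $h(q)$ in place of $s$, $t$, and $q$. The same goes for \eqref{eq:closed}. By \eqref{eq:closed}, a node lying on both $B^+$ and $A$ lies on $A^+$, and this implies the statement about amalgams.

The system $j(A)$ has the same branches, group action, and partial function as $A$, and $j(f)$ is the same function as $f$. In $j(A)$, distinct branches $x$ and $y$ split at the level $j(\Delta(x,y))=\Delta(hx,hy)$. By (S2), the levels of the edges of $j(A)$ from $x$ to $y$ are just the levels $j(\alpha)=h\alpha$, where $\alpha$ is the level of an edge of $A$ from $x$ to $y$. So the map $\epsilon_A(x)=hx$ is an isomorphism onto its image in $A^+$. To verify \eqref{eq:closed}, fix $x\in A_{s^+}$. By (S4), for any $y\in A_{h[t]}$ there is some $z\in A_{h[s]}$ with $\Delta(x,z)\geq\Delta(x,y)$. Since $A_{h[s]}$ is finite, one of its elements is nearest to $x$ in $\ran(\epsilon_A)$. Finally, $hf(x)=f(hx)$ since $f$ is equivariant.
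\end{proof}

The next lemma is the heart of the paper. It says that the symmetries that are forgotten in passing from $A$ to $A^+$ place no constraint on how $A^+$ can be extended.

\begin{lma}\label{lma:open}
Suppose $A\in\C$ and $f:A^+\to B$ is a morphism of $j(\C)$. Then there are morphisms $g:A\to D$ of $\C$ and $k:B\to D^+$ of $j(\C)$ such that $kf=g^+$.
\end{lma}
\begin{proof}
We may assume $f$ is an inclusion. We will construct $D\geq A$ with $B\leq D^+$. Since $O^+\subseteq O$, we can view $B$ as a tree with levels in $O$, on which $\Gamma_{\{0\}}$ acts through its restriction to the positive rationals. In this proof, $B_s$ is used only when $\min(s)=0$, and denotes the set of branches fixed by $\Gamma_s$ under this action. With this notation, $B$ satisfies (S4), and it satisfies (S5) for $q>0$.

\emph{Step 1: the nodes of level $\rho_0$.} By (S5), every node of $B$ of level $\rho_0$ lies on the finite set $B_{\{0\}}$. Let $a_1,\dots,a_m$ be those that do not lie on $A^+$. Form a tree $B'=B\cup\{r_1,\dots,r_m\}$ by attaching new branches $r_i$, where the last node of $r_i$ on $B$ is $a_i$. The action of $\Gamma_{\{0\}}$ extends to $B'$ by fixing each $r_i$.

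Let $A'=A\cup\{r_1,\dots,r_m\}$ be obtained by attaching $A^+\cup\{r_1,\dots,r_m\}$ to $A$ along the nodes on $A^+$. By \eqref{eq:low}, $r_i$ splits from every other branch of $A'$ at a low level. Since $\Gamma$ fixes the nodes of $A$ of low level, its action extends to $A'$ by fixing each $r_i$. The tree $A'$ satisfies (S4) and (S5), and each $r_i$ has a nearest branch in $A$ that belongs to $A_\emptyset$. Also, $(A')^+\subseteq B'$. The point of this step is that every $x\in B_s$ now has a nearest branch $\hat x$ in $(A')^+$ such that
\[\hat x\in A'_s\quad\text{and}\quad\Delta(x,\hat x)\geq\rho_0.\]
Indeed, if $x\res\rho_0=a_i$, take $\hat x=r_i$, and otherwise apply \eqref{eq:closed} to $A^+\leq B$.

\emph{Step 2: the tree $D$.} Let $\pi_q\in\Gamma$ be translation by $q$. For each $q\in\Q$, take a copy $\pi_qB'$ of $B'$ whose levels have been moved by $\pi_q$, and attach it to $A'$ along the nodes on $\pi_q[(A')^+]$. We identify $\pi_0B'$ with $B'$. Let $D$ be the resulting tree. It is the disjoint union of $A'$ and the sets $D^q=\{\pi_qx:x\in B\setminus A^+\}$. The action of $\Gamma$ on $A'$ extends to $D$ by setting
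\[\pi(\pi_qx)=\pi_{\pi(q)}\bigl((\pi_{-\pi(q)}\pi\pi_q)x\bigr),\]
which makes sense because $\pi_{-\pi(q)}\pi\pi_q\in\Gamma_{\{0\}}$. Thus $\pi$ maps $D^q$ onto $D^{\pi(q)}$. The action respects the attachments, and so it respects $\Delta$.

If $\pi_qx\in D^q$ is fixed by $\Gamma_t$, then $q\in t$ and $x\in B_s$, where $s=\pi_{-q}[t]\cap[0,\infty)$. It follows that $D_t$ is finite. It also follows from Step 1 that each $y\in D_t$ has a nearest branch $\hat y$ in $A'$ that belongs to $A'_t$, and that $\Delta(y,\hat y)\geq\rho_q$ if $y\in D^q$.

Property (S4) holds for two branches in the same $D^q$ because it holds in $B$. For any other pair $x,y$, it follows from \eqref{eq:free} and (S4) for $\hat x,\hat y$ in $A'$. Property (S5) for $y\in D^q$ and a rational $q'$ follows from (S5) in $B$ if $q'>q$. If $q'\leq q$, it follows from (S5) for $\hat y$ in $A'$, since $\Delta(y,\hat y)\geq\rho_{q'}$.

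Condition \eqref{eq:closed} holds for $A\subseteq D$, by passing first to $A'$ and then to $A$. It also holds for $B\subseteq D^+$. To see this, suppose $y\in D_s$ and $\min(s)=0$. Either $y\in B'$ or $\hat y\in A'_s$ is nearest to $y$ in $B'$, and a branch in $B_{\{0\}}$ through $a_i$ is nearest to $r_i$ in $B$. Finally, by (S4), any $y\in D_t$ has a nearest branch in $D^+$, which can be found in the finite set $D_{t\cap[0,\infty)}$. Hence every branch of $D$ has a nearest branch in $B$, and by symmetry in each $\pi_qB$.

\emph{Step 3: the edges.} Let $p_D=p_B$. The edges of $D$ are the edges of $A$ together with all $\pi e$, where $\pi\in\Gamma$ and $e$ is an edge of $B$. Then (S1) and (S3) hold. We must check (S2), and that no new edges join two nodes on $A$ or two nodes on $B$.

A node lying on both $A$ and $B$ lies on $A^+$. So if $e$ is an edge of $B$ but not of $A$, one of its nodes does not lie on $A$. The same is then true of each $\pi e$, and thus no new edges join two nodes on $A$. A node on $B$ of level greater than $\rho_0$ lies on no $r_i$. So by \eqref{eq:low}, such an edge $e$ has one of three forms:
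\begin{enumerate}[(i)]
\item The level of $e$ is low.
\item One of the nodes of $e$ does not lie on $A'$.
\item $e=(a_i,b)$, where $b$ lies on $A^+$. By (S3) in $B$, the node $b$ is marked in $B$ and hence in $A$.
\end{enumerate}

Suppose $\pi e$ joins two nodes on $B$, and let $q=\pi(0)$. We claim that $\pi e$ is an edge of $B$. In case (i), $\pi e=e$ by (S5). In the other cases it suffices to show that $q=0$, since the edges of $B$ are invariant under $\Gamma_{\{0\}}$. In case (ii), one node of $\pi e$ lies only on branches in $D^q$, so $q=0$. In case (iii), $\pi a_i=r_i\res\rho_q$ lies on $B$, so $q\leq0$. Moreover, $\pi b$ is a marked node of $A$ that lies on $B$ and hence on $A^+$. Thus $A^+$ has an edge of level $\rho_q$, so $\rho_q\in O^+$. By \eqref{eq:low}, $q=0$.

For (S2), fix $x,y\in D$. Passing to nearest branches, we see that $A$ and each $\pi_qB$ contribute only finitely many edges from $x$ to $y$. It therefore suffices to consider the edges $\pi_qe$ for $e$ as above, and to show that finitely many $q$ account for all those from $x$ to $y$. In case (i), we can take $q=0$. In case (ii), $x$ or $y$ belongs to $D^q$. In case (iii), $y\res(\rho_q+1)$ is a marked node of $A$, and by (S2) in $A$, this happens for only finitely many $q$.
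\end{proof}

\section{The model}
\subsection{Generic chains and names}\label{sec:names}
Force with finite chains $A_0\to\dots\to A_n$ of morphisms of $\C$, ordered by end extension. This adds a \emph{generic chain} $A_0\to A_1\to\cdots$. We treat its maps as inclusions and write $\A$ for its union and $p_\A$ for $\bigcup_np_{A_n}$. An \emph{occurrence} of a system $A\in\C$ is a map $u:A\to\A$ that is a morphism into some $A_n$.

Our model consists of the sets that can be named from an occurrence. This is a concrete version of the sheaf models of Fourman and Freyd (see \cite{Fourman,BlassScedrov}), but no knowledge of these is needed. For $A\in\C$, let $N_0(A)=\emptyset$, and take unions at limit stages. Let $N_{\beta+1}(A)$ consist of all sets of triples $(g,f,\sigma)$, where $g:A\to B$ and $f:C\to B$ are morphisms with a common codomain and $\sigma\in N_\beta(C)$. The elements of these sets are the \emph{$A$-names}. If $\tau$ is an $A$-name and $u$ is an occurrence of $A$, let
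\[\tau[u]=\{\sigma[vf]:(g,f,\sigma)\in\tau\text{ and $v$ is an occurrence with }vg=u\}.\]
Let $W_\beta$ be the set of all $\tau[u]$ with $\tau\in N_\beta(A)$ for some $A$, and let $W=\bigcup_\beta W_\beta$. These are transitive. Each $x\in V$ has an $A$-name $\check x=\{(\id,\id,\check y):y\in x\}$, so $V\subseteq W$. Names for ordered pairs are formed in the same way.

If an initial segment of a generic chain is replaced by another finite chain with the same last term, the result is again generic. Its union is canonically isomorphic to $\A$ and has the same occurrences. Call an expansion $\mathfrak W$ of $(W,\in)$ \emph{invariant} if it is defined from the generic chain, $V$, and $j$, and it is unchanged by such replacements. In particular, $(W,\in)$ is invariant.

Fix an invariant $\mathfrak W$. If $f:A\to B$ is a morphism and $\tau$ is an $A$-name, write $B\Vdash\varphi(\tau[f])$ if the one-term chain $B$ forces that $\mathfrak W\vDash\varphi(\tau[vf])$, where $v$ is the inclusion of $B$ in $\A$. We use the same notation for formulas with several parameters. For $\mathfrak W=(W,\in)$ and fixed $\varphi$, this relation is definable over $(V,\in)$ from $\C$. By the forcing theorem and invariance:
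\begin{enumerate}[(F1)]
\item If $B\Vdash\varphi(\tau[f])$, then $\mathfrak W\vDash\varphi(\tau[vf])$ for every occurrence $v$ of $B$.
\item If $\mathfrak W\vDash\varphi(\tau[u])$, then $A_n\Vdash\varphi(\tau[u])$ for all sufficiently large $n$.
\end{enumerate}
For (F1), note that if $v$ is a morphism into $A_n$, then $B\to A_n\to A_{n+1}\to\cdots$ is generic. For (F2), note that any generic chain beginning with $A_n$ can be prefixed by $A_0\to\dots\to A_n$.

\begin{lma}\label{lma:zf}
Any invariant $\mathfrak W$ satisfies $\mathrm{ZF}$, with Separation and Collection for all formulas of its language. Its rank initial segments are the sets $W_\beta$.
\end{lma}
\begin{proof}
Suppose $\tau$ is an $A$-name. By (F1) and (F2), the set of $x\in W_\beta$ such that $\mathfrak W\vDash\varphi(x,\tau[u])$ is the value at $u$ of the name consisting of all $(g,f,\sigma)$ such that $g:A\to B$, $f:C\to B$, $\sigma\in N_\beta(C)$, and $B\Vdash\varphi(\sigma[f],\tau[g])$. Several parameters can be handled by taking $A=A_n$ for large $n$. So every subset of $W_\beta$ definable over $\mathfrak W$ belongs to $W_{\beta+1}$. This gives Separation, and shows that $W_\beta\in W$ and $W_{\beta+1}=P(W_\beta)\cap W$. Pairing, Union, and Power Set follow. Collection follows from Collection in the generic extension, since every subset of $W$ there is contained in some $W_\beta$. The remaining axioms hold because $W$ is transitive and contains $V$.
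\end{proof}

Given $g:A\to B$ and an occurrence $u$ of $A$, say that $g$ \emph{agrees with} $u$ if $p_\A(u(a),i)=p_B(g(a),i)$ whenever $a$ is a node of $A$ and the right side is defined.

\begin{lma}\label{lma:extension}
\begin{enumerate}[(1)]
\item If $A_n\leq C$ and $p_C$ restricts to $p_{A_n}$ on the nodes of $A_n$, then the inclusion of $A_n$ in $\A$ extends to an occurrence of $C$.
\item If $g:A\to B$ agrees with $u$, then for all sufficiently large $n$, the inclusion of $A_n$ extends to an occurrence of $A_n\sqcup_AB$. In particular, $B$ has an occurrence $v$ with $vg=u$.
\end{enumerate}
\end{lma}
\begin{proof}
A finite chain that extends $A_0\to\dots\to A_n$ and ends in $D$ can be prolonged by $D\sqcup_{A_n}C$, so (1) holds by genericity. For (2), apply (1) to $C=A_n\sqcup_AB$, where $n$ is so large that $u$ is a morphism into $A_n$ and $p_{A_n}$ contains the finitely many relevant values of $p_\A$.
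\end{proof}

\begin{lma}\label{lma:descent}
Suppose $g:A\to B$ and $k:C\to B$ are morphisms and $\sigma$ is a $C$-name. Let $l,r:B\to B\sqcup_AB$ be the two canonical morphisms, and assume $B\sqcup_AB\Vdash\sigma[lk]=\sigma[rk]$. Then $\sigma[v_0k]=\sigma[v_1k]$ for any occurrences $v_0$ and $v_1$ of $B$ with $v_0g=v_1g$.
\end{lma}
\begin{proof}
Let $u=v_0g$, so that $g$ agrees with $u$. Take $n$ so large that $v_0$ and $v_1$ are morphisms into $A_n$ and the inclusion of $A_n$ extends to an occurrence of $A_n\sqcup_AB$. Let $w$ be the resulting occurrence of $B$. Fix $i<2$. A node lying on both $A_n$ and $w[B]$ lies on $u[A]\subseteq v_i[B]$. Hence a branch nearest to $x\in A_n$ in $v_i[B]$ is also nearest in $v_i[B]\cup w[B]$, and every edge between nodes on this union is an edge of $v_i[B]$ or of $w[B]$. So $v_i$ and $w$ combine to form an occurrence of $B\sqcup_AB$. By (F1), $\sigma[v_ik]=\sigma[wk]$.
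\end{proof}

\subsection{Lifting the embedding}
By the elementarity of $j$, the results of Section \ref{sec:names} for the structure $(W,\in)$ hold for $j(\C)$ as well.

\begin{lma}\label{lma:pair}
For any $A\in\C$, in some generic extension there is a generic chain $A=A_0\to A_1\to\cdots$ for $\C$ such that $A_0^+\to A_1^+\to\cdots$ is a cofinal subchain of a generic chain for $j(\C)$.
\end{lma}
\begin{proof}
Force with pairs consisting of a finite chain $A=A_0\to\dots\to A_n$ in $\C$ and a finite chain in $j(\C)$ obtained by factoring each $A_i^+\to A_{i+1}^+$ into finitely many morphisms. Any extension of the first chain is part of a stronger condition, by Lemma \ref{lma:shift}. So is any extension of the second chain: if it ends in $B$, apply Lemma \ref{lma:open} to the composite $A_n^+\to B$, and append $D$ to the first chain and $D^+$ to the second. Therefore both of the chains added by this forcing are generic.
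\end{proof}

Fix such a pair of chains. Let $W$ be the model built from the first and $M$ the model built from the second. The union of the second chain is $\A^+$, and its occurrences are the morphisms into the systems $A_n^+$. So $M$ is determined by the first chain.

In fact, $M\subseteq W$. For if $\sigma$ is a $C$-name in the sense of $j(\C)$ and $k:C\to A^+$ is a morphism, we can recursively define an $A$-name $\sigma_k$ as follows. It consists of all $(g,\id,\upsilon_{k'f'})$ such that $g:A\to B$ is a morphism of $\C$, $(g',f',\upsilon)\in\sigma$, and $k'$ is a morphism into $B^+$ with $k'g'=g^+k$. Given an occurrence $u$ of $A$, every occurrence in $\A^+$ has the form $v^+k'$, where $v$ is the inclusion of some $A_n$ through which $u$ factors. So by induction,
\begin{equation}\label{eq:translate}
\sigma_k[u]=\sigma[u^+k].
\end{equation}

For an $A$-name $\tau$ and an occurrence $u$ of $A$, let
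\[j^*(\tau[u])=j(\tau)[u^+\epsilon_A].\]

\begin{thm}\label{thm:lift}
The map $j^*$ is a well-defined elementary embedding from $W$ to $M$ that extends $j$. Moreover, $(W,\in,M,j^*)$ satisfies $\mathrm{ZF}$ in the expanded language.
\end{thm}
\begin{proof}
Suppose $W\vDash\varphi(\tau[u])$. By (F2), $A_n\Vdash\varphi(\tau[u])$ for some $n$, where we view $u$ as a morphism into $A_n$. By the elementarity of $j$,
\[j(A_n)\Vdash\varphi(j(\tau)[j(u)])\]
in the sense of $j(\C)$. Now $\epsilon_{A_n}$ is an occurrence of $j(A_n)$ in $\A^+$, and $\epsilon_{A_n}j(u)=u^+\epsilon_A$ by Lemma \ref{lma:shift}. So by (F1), $M\vDash\varphi(j(\tau)[u^+\epsilon_A])$. The same argument works for several parameters. Applied to the formula $x=y$, it shows that $j^*$ is well-defined, and applied to arbitrary formulas, it shows that $j^*$ is elementary. Considering the names $\check x$, we see that $j^*$ extends $j$. The structure $(W,\in,M,j^*)$ is invariant, so Lemma \ref{lma:zf} applies.
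\end{proof}

\subsection{Closure of the target model}
\begin{thm}\label{thm:closure}
If $X\in V$, then every function $F:X\to M$ in $W$ belongs to $M$. In particular, $M^\alpha\cap W\subseteq M$ for every ordinal $\alpha$.
\end{thm}
\begin{proof}
Write $F=\tau[u]$, where $u$ is an occurrence of $A$. Fix $\beta$ such that $\ran(F)\subseteq M_\beta$. Let $\Sigma\in V$ be the set of all $(x,g,k,\sigma)$ such that $x\in X$, $g:A\to B$ is a morphism of $\C$, $k:C\to B^+$ is a morphism of $j(\C)$, $\sigma\in N_\beta(C)$ in the sense of $j(\C)$, and
\[B\Vdash\text{``$\tau[g]$ is a function whose value at $\check x$ is $\sigma_k[\id]$.''}\]
Let
\[F'=\{(x,\sigma[vk]):(x,g,k,\sigma)\in\Sigma\text{ and $v$ is an occurrence in $\A^+$ with }vg^+=u^+\}.\]
Then $F'$ is the value at $u^+$ of an $A^+$-name, so $F'\in M$. By (F2) and \eqref{eq:translate}, $F\subseteq F'$. We will show that $F'\subseteq F$.

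Fix $(x,g,k,\sigma)\in\Sigma$. Let $E=B\sqcup_AB$, with canonical morphisms $l,r:B\to E$. We claim that in the sense of $j(\C)$,
\begin{equation}\label{eq:claim}
E^+\Vdash\sigma[l^+k]=\sigma[r^+k].
\end{equation}
Otherwise, there is a morphism $f:E^+\to E'$ with $E'\Vdash\sigma[fl^+k]\neq\sigma[fr^+k]$. By Lemma \ref{lma:open}, there is a morphism $w:E\to D$ such that $w^+$ factors through $f$. Take a pair of generic chains as in Lemma \ref{lma:pair} beginning with $D$. With respect to these chains, (F1) for $j(\C)$ gives $\sigma[w^+l^+k]\neq\sigma[w^+r^+k]$. That is, $\sigma_k[wl]\neq\sigma_k[wr]$. But $lg=rg$, so by (F1) for $\C$, both of these sets are the value of the function $\tau[wlg]$ at $x$. This contradiction proves \eqref{eq:claim}.

Return to the original chains, and suppose $v$ is an occurrence of $B^+$ with $vg^+=u^+$. Since $p_{B^+}=p_B$, it follows that $g$ agrees with $u$. So by Lemma \ref{lma:extension}, $B$ has an occurrence $w$ with $wg=u$. By (F1), $F(x)=\sigma[w^+k]$. Since $E^+=B^+\sqcup_{A^+}B^+$ and $w^+g^+=vg^+$, \eqref{eq:claim} and Lemma \ref{lma:descent} for $j(\C)$ yield $\sigma[vk]=\sigma[w^+k]=F(x)$.
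\end{proof}

For each node $a$ of $\A$ of level $1$, let $c(a)=\{i<\omega:p_\A(a,i)=1\}$. By genericity, $p_\A(a,i)$ is always defined and these reals are distinct. The set $R$ of all of them has an obvious name, so $R\in W$.

\begin{prp}\label{prp:weak}
For every ordinal $\alpha$, $j^*\res P(\alpha)^W\in M$.
\end{prp}
\begin{proof}
Let $P$ be the set of finite partial functions from $\omega\times\omega$ to $2$. For $Y\subseteq\alpha\times P$ in $V$ and $\vec c\in R^{<\omega}$, let $Y(\vec c\,)$ be the set of $\xi$ such that $(\xi,p)\in Y$ for some $p$ contained in the characteristic function of $\{(m,i):i\in c_m\}$.

Suppose $\tau[u]\subseteq\alpha$, where $u$ is an occurrence of $A$. By (F1), (F2), and Lemma \ref{lma:extension}, $\xi\in\tau[u]$ if and only if there is some $g:A\to B$ that agrees with $u$ such that $B\Vdash\check\xi\in\tau[g]$. Agreement is a finite condition on the reals $c(u(a))$, where $a$ ranges over the finitely many nodes of $A$ of level $1$. So $\tau[u]$ has the form $Y(\vec c\,)$. Thus $j^*\res P(\alpha)^W$ is the set of all pairs $(Y(\vec c\,),j(Y)(\vec c\,))$. This set belongs to $M$, because $V\subseteq M$ and $R=j^*(R)\in M$.
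\end{proof}

\subsection{The failure of extendibility}
We first turn nodes into sets. For $0<\beta<\lambda$, let $T_\beta=\{x\res\beta^*:x\in\A_\emptyset\}$. We have defined $c(a)$ for $a\in T_1$. For $b\in T_{\beta+1}$, let
\[c(b)=\{c(a):a\in T_\beta\text{ and $(a,b)$ is an edge of }\A\},\]
and for limit $\delta$ and $x\in\A_\emptyset$, let $c(x\res\delta^*)=\langle c(x\res\beta^*):0<\beta<\delta\rangle$. By induction, $c(a)$ has rank at most $\omega+\beta$ for $a\in T_\beta$.

The same recursion produces, for $A\in\C$ and $x\in A_\emptyset$, an $A$-name $\dot c(A,x,\beta)$ whose value at any occurrence $u$ is $c(u(x)\res\beta^*)$. For example, $\dot c(A,x,\beta+1)$ consists of all $(g,\id,\dot c(B,y,\beta))$ such that $g:A\to B$, $y\in B_\emptyset$, and $B$ has an edge of level $\beta^*$ from $y$ to $g(x)$. Similarly, each set $c[T_\beta]$ has a name, and so belongs to $W$.

\begin{lma}\label{lma:injective}
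Suppose $b,b'\in T_\beta$ are distinct. If $\beta$ is the successor of a limit ordinal, assume also that $b$ is marked. Then $c(b)\neq c(b')$.
\end{lma}
\begin{proof}
We argue by induction, the case $\beta=1$ having been noted above. If $\beta$ is a limit ordinal, then branches in $\A_\emptyset$ through $b$ and $b'$ split at $\xi^*$ for some $\xi<\beta$, so the sequences $c(b)$ and $c(b')$ differ at $\xi+2$.

Suppose $\beta=\xi+1$ with $\xi>0$. Consider any system $A$ in which $b$ and $b'$ lie on $A_\emptyset$. Attach a new branch $x$, fixed by $\Gamma$, that splits from all of $A$ at level $0$. Let $a=x\res\xi^*$, and add the edge $(a,b)$. If $\xi=\delta+1$ for a limit ordinal $\delta$, add the edge $(x\res\delta^*,a)$ as well, so that $a$ is marked. The result is a system extending $A$; property (S3) holds by our assumption on $b$. So by genericity, there is some $a\in T_\xi$, marked if $\xi$ is the successor of a limit ordinal, such that $(a,b)$ is an edge of $\A$ and $(a,b')$ is not. By the induction hypothesis, $c(a)\in c(b)\setminus c(b')$.
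\end{proof}

Next we show that sets of small rank cannot detect the higher levels of $\A$.

\begin{lma}\label{lma:local}
Suppose $\gamma<\lambda$ and $\theta$ is an involution of $A\in\C$ fixing all nodes of level at most $(\gamma+1)^*$. Suppose $k:C\to A$ is a morphism and $\sigma\in N_\gamma(C)$. Then $\sigma[uk]=\sigma[u\theta k]$ for every occurrence $u$ of $A$.
\end{lma}
\begin{proof}
We argue by induction on $\gamma$. Since $\theta$ is an involution, it suffices to prove one inclusion. An element of $\sigma[uk]$ has the form $\upsilon[vf]$, where $(g,f,\upsilon)\in\sigma$, $vg=uk$, and $\upsilon\in N_\xi(C')$ for some $C'$ and some $\xi<\gamma$. Take $n$ such that $u$ and $v$ are morphisms into $A_n$. By Lemma \ref{lma:gluing}(2), there is a system $D\geq A_n$ with $p_D=p_{A_n}$ and an involution $\theta'$ of $D$ such that $\theta'u=u\theta$ and $\theta'$ fixes all nodes of level at most $(\xi+1)^*$. By Lemma \ref{lma:extension}, the inclusion of $A_n$ extends to an occurrence $w$ of $D$. Let $v'=w\theta'v$. Then $v'g=u\theta k$, so $\upsilon[v'f]\in\sigma[u\theta k]$. By the induction hypothesis, $\upsilon[v'f]=\upsilon[vf]$.
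\end{proof}

\begin{thm}\label{thm:no_extendible}
In $W$, no ordinal below $\lambda$ is $\omega$-extendible.
\end{thm}
\begin{proof}
Suppose $\nu<\lambda$ is $\omega$-extendible in $W$. Let $X=c[T_{\nu+2}]$, so $X\in W_{\nu+\omega}$. By genericity $T_{\nu+2}$ is infinite, and so by Lemma \ref{lma:injective}, $X$ is infinite. By Proposition \ref{prp:reflection}, $W$ contains an injection $F$ from an infinite subset of $X$ into $W_\gamma$ for some $\gamma<\nu$.

Write $F=\tau[u]$, where $u$ is an occurrence of $A$. By \eqref{eq:closed}, any node in $T_{\nu+2}$ that lies on $u[A]$ lies on the finite set $u[A_\emptyset]$. So there is some $x\in\A_\emptyset$ such that $a=x\res(\nu+2)^*$ does not lie on $u[A]$ and $c(a)$ is in the domain of $F$. Write $F(c(a))=\sigma[k]$, where $\sigma\in N_\gamma(C)$ and $k$ is an occurrence of $C$. By (F2), for some $B=A_n$ containing $x$,
\[B\Vdash\text{``the value of $\tau[u]$ at $\dot c(B,x,\nu+2)[\id]$ is $\sigma[k]$.''}\]

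Apply Lemma \ref{lma:gluing}(2) to $u[A]\leq B$ and the identity map of $u[A]$. We obtain a system $D\geq B$ with $p_D=p_B$ and an involution $\theta$ of $D$ that fixes $u[A]$ pointwise, fixes all nodes of level at most $\nu^*$, and moves $a$. Let $w$ be an occurrence of $D$ extending the inclusion of $B$. Then $b=w\theta(a)$ is a node in $T_{\nu+2}$ distinct from $a$. Applying (F1) to the occurrence $w\theta\res B$, and then Lemma \ref{lma:local}, we obtain
\[F(c(b))=\sigma[w\theta k]=\sigma[wk]=F(c(a)).\]
But $c(a)\neq c(b)$ by Lemma \ref{lma:injective}, and $F$ is injective. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
If $\mathrm{NBG}$ is consistent with the existence of a Reinhardt cardinal, then it is consistent with the conjunction of the following statements:
\begin{enumerate}[(1)]
\item Some cardinal is uniformly supercompact and weakly Reinhardt, as witnessed by a single embedding.
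\item There are no $\omega$-extendible cardinals.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that there is no inaccessible cardinal above $\lambda$. Otherwise the least one, say $\iota$, is fixed by $j$, and we replace $(V,j)$ with $(V_\iota,j\res V_\iota)$.

Construct $W$, $M$, and $j^*$ as above, and take as classes the collections definable from parameters over $(W,\in,M,j^*)$. By Theorem \ref{thm:lift}, this is a model of NBG in which $j^*:W\to M$ is an elementary embedding with critical point $\kappa$. Theorem \ref{thm:closure} and Proposition \ref{prp:weak} give (1). An $\omega$-extendible cardinal of $W$ would be inaccessible in $W$ and hence in $V$. Since $\lambda$ has cofinality $\omega$, it would therefore lie below $\lambda$, which is impossible by Theorem \ref{thm:no_extendible}. This gives (2).
\end{proof}

\section{Questions}
Our model has an inner model with a Reinhardt cardinal, namely the ground model, so it does not separate the two axioms in consistency strength.
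\begin{qst}[Schweber]
What is the consistency strength of a uniformly supercompact cardinal? In particular, is it that of a Reinhardt cardinal?
\end{qst}

The set $X$ in the proof of Theorem \ref{thm:no_extendible} is infinite and has no countably infinite subset in $W$, so countable choice fails there.
\begin{qst}
Suppose $\kappa$ is uniformly supercompact and Dependent Choice holds for sequences of length $\kappa$. Must $\kappa$ be $\omega$-extendible?
\end{qst}

\end{document}
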